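\documentclass[11pt, letterpaper]{amsart}
\usepackage{fullpage,amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Qua}{\mathrm{Qua}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rad}{\operatorname{rad}}

\begin{document}
\title{The irreducible Terwilliger modules of the quadratic forms graphs via unipotent representations}
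\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the irreducible modules of the Terwilliger algebra of the quadratic forms graph, and their multiplicities in the standard module, in every dimension and over every finite field. The modules are labelled by partitions with no repeated odd part, and each is an explicit tensor product of evaluation modules. The quadratic forms graph has the intersection numbers of an alternating forms graph. We show that the two Terwilliger algebras agree in characteristic two, while in odd characteristic and diameter at least two the first is strictly larger.
\end{abstract}
\maketitle

The Terwilliger algebra of a graph with a base vertex is generated by the adjacency matrix and the projections onto the spheres about that vertex. It acts on the functions on the vertices, which form the ``standard module.'' When Terwilliger introduced this algebra in \cite{Ter}, he described its irreducible modules for the known families of $Q$-polynomial distance-regular graphs that are thin, meaning that each irreducible module has dimension at most one on each sphere. Later work treats the Doob graphs \cite{Tan}, the Grassmann graphs \cite{LIW}, and the thin case of the twisted Grassmann graphs \cite{TaW}.

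\bigbreak

The graphs of bilinear, alternating, Hermitian and quadratic forms are not thin in general. Ito and Terwilliger \cite{IT1,IT2} show that their irreducible modules come from modules of $U_q(\widehat{\mathfrak{sl}}_2)$, which leaves the problem of deciding which modules occur and how often. Hobart and Ito \cite{HI} find the nonthin modules of endpoint one for the first three families; see also the recent work of Terwilliger and Williford \cite{TeW} on bilinear forms. We know of no corresponding result for the fourth family.

\bigbreak

The quadratic forms graph $\Qua(n,q)$ was found by Egawa \cite{Eg}. It has the same intersection numbers as the alternating forms graph $\Alt(n+1,q)$, but in general it is not distance-transitive. We decompose its standard module completely. The constituents are modules $W^n_\lambda$, where $\lambda$ is a partition with no repeated odd part and $|\lambda|\equiv n+1 \pmod 2$. For even $q$ only partitions with $|\lambda|\le n+1$ are needed (Theorem~\ref{even}). For odd $q$ the condition becomes $|\lambda|-\ell(\lambda)\le n$ (Theorem~\ref{main}), and new modules appear already at endpoint one.

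\bigbreak

Two operations on representations of $\GL_n(\FF_q)$ drive the proof. Inducing with a trivial module adds a horizontal strip to a partition, and this produces $W^n_\lambda$ from the alternating forms. Inducing or restricting with a Steinberg module adds or removes a vertical strip. We realize the second operation on symmetric forms by maps that commute with the Terwilliger algebra, and show that these maps generate everything from a copy of the unipotent functions on alternating forms.

\bigbreak

Section~\ref{prelim} collects background. In Section~\ref{modules} we construct the modules $W_\lambda^n$ and reduce the problem to unipotent representations. The main argument, for odd $q$, is in Section~\ref{odd}, and Section~\ref{two} treats even $q$.

\section{Preliminaries}\label{prelim}

\subsection{Partitions and symmetric functions}

We use the notation of \cite{Mac}, and fix a prime power $q$. For a partition $\lambda$ with at most $\ell$ parts, let
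\begin{equation}\label{content}
c(\lambda)=\sum_{(i,j)\in\lambda}q^{j-i}=\frac{1}{q-1}\sum_{i=1}^{\ell}\bigl(q^{\lambda_i+1-i}-q^{1-i}\bigr).
\end{equation}
A partition is \emph{even} if all of its parts are even, and \emph{admissible} if no odd part is repeated. Given $\lambda$, put
\[
\nu_i^+=2\lfloor\lambda_i/2\rfloor,\qquad \nu_i^-=2\lceil\lambda_{i+1}/2\rceil,\qquad d_i=(\nu_i^+-\nu_i^-)/2 .
\]
For even $\nu$, the shape $\lambda/\nu$ is a horizontal strip exactly when $\nu_i^-\le\nu_i\le\nu_i^+$ for all $i\geq 1$. The number of such $\nu$ is $w_\lambda=\prod_i(d_i+1)$, which is nonzero exactly when $\lambda$ is admissible.

\begin{example}
If $\lambda=(6,3,2)$, then $\nu^-=(4,2)$ and $\nu^+=(6,2,2)$. Here $(d_1,d_2,d_3)=(1,0,1)$ and $w_\lambda=4$.
\end{example}

Let $\mathsf H=\sum_a h_a$, $\mathsf E=\sum_a e_a$, and $\mathsf S=\sum_{\nu\text{ even}}s_\nu$. Littlewood's identity says that $\mathsf S=\exp\sum_r (p_r^2+p_{2r})/2r$, and the Pieri rule gives $\sum_\lambda w_\lambda s_\lambda=\mathsf{HS}$.

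\begin{lem}\label{symfun}
Fix a parity. The sum of $w_\lambda s_\mu$, over all vertical strips $\lambda/\mu$ with $|\lambda|$ of that parity, is $\mathsf{HES}$.
\end{lem}

\begin{proof}
The operator $\sum_b t^be_b^\perp$ is the ring homomorphism $p_r\mapsto p_r-(-t)^r$. Applying it to $\mathsf{HS}$ gives
\[
\sum_{\lambda/\mu\text{ vertical}}t^{|\lambda/\mu|}w_\lambda s_\mu=(1+t)\,\mathsf{HS}\sum_a t^ae_a .
\]
Now set $t=\pm1$ and compare coefficients of $s_\mu$.
\end{proof}

\subsection{The finite general linear groups}

Let $V$ be an $m$-dimensional space over $\FF_q$ with a complete flag $V_1\subset\cdots\subset V_m$. Let $G=\GL(V)$, and let $B$ be the stabilizer of the flag. All representations are complex, and $\langle\cdots\rangle$ denotes the $G$-module generated by a set of vectors.

\bigbreak

The \emph{unipotent part} of a $G$-module $M$ is $M^u=\langle M^B\rangle$. The functor $M\mapsto M^B$ is an equivalence from unipotent modules to modules of the Hecke algebra $\cH_m$, whose generators $T_1,\dots,T_{m-1}$ satisfy $(T_i-q)(T_i+1)=0$. We write $\chi^\lambda$ for the irreducible unipotent modules, with $\chi^{(m)}$ trivial and $\chi^{(1^m)}=\St_m$ the Steinberg module. The dimension of $\chi^\lambda$ is denoted by $f^\lambda$, and Harish-Chandra induction by $\times$.

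\bigbreak

We use the following facts from \cite{Zel}. The \emph{characteristic} $\chi^\lambda\mapsto s_\lambda$ turns $\times$ into multiplication. The dimension of $M^B$ is $m!$ times the coefficient of $p_1^m$ in the characteristic of $M^u$. Call a module \emph{primitive} if, for every $0\ne e\in V$, it has no nonzero vector fixed by the group
\[
Q_e=\{1+e\otimes\alpha\mid \alpha\in V^*,\ \alpha(e)\ne-1\}.
\]
Equivalently, the trivial character of $\GL_1(\FF_q)$ is not in the cuspidal support of any constituent. The modules $P\times\chi^\mu$, with $P$ primitive and irreducible, are irreducible, pairwise nonisomorphic, and exhaust the irreducible $G$-modules. Transpose-inverse fixes each $\chi^\lambda$ and preserves primitivity.

\bigbreak

For a hyperplane $H$, let $\pi_H\in\CC G$ be the average of the elements that fix $H$ pointwise.

\begin{lem}\label{hyperplanes}
Let $P_H$ be operators on a $G$-module with $gP_Hg^{-1}=P_{gH}$ and $P_H\pi_H=P_H$. On $B$-fixed vectors,
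\[
\sum_HP_H=\sum_{i=1}^m q^{i-m}\,T_i\cdots T_{m-1}\,P_{V_{m-1}}\,T_{m-1}\cdots T_i .
\]
In particular, $\sum_H\pi_H$ acts on $\chi^\lambda$ as the scalar $c(\lambda)$.
\end{lem}

\begin{proof}
Let $H_0=V_{m-1}$, let $w$ be the permutation $s_{m-1}\cdots s_i$, and let $\pi_B$ be the average of $B$. The hyperplanes $w^{-1}H_0$ represent the $B$-orbits. On a $B$-fixed vector $f$, the orbit of $w^{-1}H_0$ contributes $q^{m-i}\pi_Bw^{-1}P_{H_0}\pi_{H_0}wf$. As $wf$ is fixed by the upper triangular subgroup of $\GL_{m-1}(\FF_q)$, we have $\pi_{H_0}wf=\pi_Bwf=q^{i-m}T_wf$. Likewise $\pi_Bw^{-1}$ acts on $B$-fixed vectors as $q^{i-m}T_{w^{-1}}$.

When $P_H=\pi_H$, the right side is the sum of the Jucys--Murphy elements, whose eigenvalues are $q$ raised to the contents of the boxes of $\lambda$ (see \cite[Chapter 3]{Mat}).
\end{proof}

\subsection{Spaces of forms}

The vertices of $\Qua(n,q)$ are the quadratic forms on $\FF_q^n$, two being adjacent when their difference has rank one or two. The vertices of $\Alt(N,q)$ are the alternating forms on $\FF_q^N$, two being adjacent when their difference has rank two. In both graphs the distance from $x$ to $x'$ is $\lceil\rk(x-x')/2\rceil$. For $N=n+1$ they are distance-regular with the same intersection numbers \cite{Eg}, \cite[\S\S 9.5--9.6]{BCN}. Translations are automorphisms, so we take $0$ as the base vertex.

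\bigbreak

Fix a nontrivial character $\theta$ of $\FF_q^+$, and let $\hat f(y)=\sum_xf(x)\theta(x\cdot y)$. If $x$ is alternating, then so is $y$, and $x\cdot y=\sum_{i<j}x_{ij}y_{ij}$. If $x$ is quadratic, then $y$ is a symmetric bilinear form on $V^*$, and $(uv)\cdot y=y(u,v)$ for $u,v\in V^*$. For odd $q$ we identify quadratic and symmetric forms, so that $x\cdot y=\mathrm{tr}(xy)$.

\begin{definition}
Let $\cA$ be the free algebra on $A$ and $A^*$. For $k\in\mathbb Z$, let $\cS^k(V)$ be the space of functions on the quadratic forms on $V$, with
\[
(A^*f)(x)=q^{-2\lceil(\rk x+k)/2\rceil}f(x)\quad\text{and}\quad \widehat{Af}(y)=q^{-2\lceil(\rk y+k)/2\rceil}\hat f(y).
\]
For even $k$, the same formulas on alternating forms define $\cL^k(V)$.
\end{definition}

The operators $A$ and $A^*$ are self-adjoint and commute with $G$. We call a space with commuting actions of $G$ and $\cA$ a \emph{bimodule}. The Fourier transform exchanges $A$ and $A^*$ on $\cL^k$, and also on $\cS^k$ when $q$ is odd.

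\begin{lem}\label{convolution}
On $\cS^k(V)$, the operator $A$ is a linear combination of translations by forms of rank at most two. A form of rank two has coefficient $q^{-2m-k-1}(q^2-1)$ if it is split, and $(-1)^k$ times this otherwise. On both $\cS^0(\FF_q^n)$ and $\cL^0(\FF_q^{n+1})$, the adjacency matrix $A_1$ satisfies
\begin{equation}\label{adjacency}
A=q^{-2n-1}\bigl((q^2-1)A_1+q^{n+1}+q^n-1\bigr).
\end{equation}
\end{lem}

\begin{proof}
Let $y$ have rank $s$. The average of $\theta(y(u,v))$ over $u,v\in V^*$ is $q^{-s}$. For $z\in V^*\otimes\FF_{q^2}$, the form $y(z,\bar z)$ is Hermitian of rank $s$, so the average of $\theta(y(z,\bar z))$ is $(-q)^{-s}$. Furthermore,
\[
q^{-2\lceil(s+k)/2\rceil}=q^{-k-1}\Bigl(\tfrac{q+1}{2}\,q^{-s}+(-1)^k\,\tfrac{q-1}{2}\,(-q)^{-s}\Bigr).
\]
A split form of rank two is $uv$ in $2(q-1)$ ways, and a nonsplit one is $z\bar z$ in $2(q+1)$ ways. A form of rank one is $uv$ in $q-1$ ways and $z\bar z$ in $q+1$ ways; for the zero form these numbers are $2q^m-1$ and $1$. This proves the claims for quadratic forms.

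On $\cL^0$, the operator $A$ is the average of the translations by $u\wedge v$, and each form of rank two arises from $q(q^2-1)$ pairs.
\end{proof}

It follows that $\cS^0(\FF_q^n)$ is the standard module of $\Qua(n,q)$, and that the image of $\cA$ is its Terwilliger algebra. An irreducible module has \emph{endpoint} $\rho$ if the largest eigenvalue of $A^*$ is $q^{-2\rho}$; the \emph{dual endpoint} is defined in the same way from $A$.

\bigbreak

A $B$-fixed function on symmetric or alternating forms may be read as an invariant function of a form and a flag. The operator $T_i$ then sums over the other choices of $V_i$.

\begin{lem}\label{shift}
Let $K_x=V_1^\perp$ and $j\ge3$, or let $K_x=\rad x$ and $j\ge2$. Let $j(x)$ be the least $i$ with $V_i\not\subseteq K_x$. If a $B$-fixed function $f$ is supported where $j(x)=j$, then $T_{j-1}f$ is supported where $j(x)=j-1$.
\end{lem}

\begin{proof}
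If $V_{j-2}\subseteq K_x$ and $V_j\not\subseteq K_x$, then at most one choice of $V_{j-1}$ lies in $K_x$.
\end{proof}

\subsection{Evaluation modules}

Let $[i]=(q^i-q^{-i})/(q-q^{-1})$. For $a\ne0$, the \emph{evaluation module} $U(d,a)$ has basis $v_0,\dots,v_d$ and operators
\[
Kv_i=q^{d-2i}v_i,\qquad Lv_i=[d-i+1]v_{i-1},\qquad Rv_i=a[i+1]v_{i+1},
\]
where $v_{-1}=v_{d+1}=0$. Its \emph{string} is the sequence $aq^{1-d},aq^{3-d},\dots,aq^{d-1}$ of length $d$. On a tensor product, $K$, $L$ and $R$ act as $K\otimes K$, $L\otimes K+1\otimes L$ and $R\otimes K^{-1}+1\otimes R$.

\begin{thm}[{\cite{IT1}, \cite{CP}}]\label{ITCP}
Let $W$ be a finite-dimensional irreducible $\cA$-module on which $A$ and $A^*$ are not nilpotent and satisfy the cubic $q$-Serre relations. Then $W$ is isomorphic to a tensor product of evaluation modules, with $A$ and $A^*$ acting as nonzero multiples of $K^{-1}+R$ and $K+L$.
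\end{thm}

The $q$-Serre relations hold on $\cL^0(V)$, because each of $A$ and $A^*$ is block tridiagonal on the eigenspaces of the other (see \cite[Lemma 9.4]{IT2}). On an irreducible submodule with endpoint $\rho$ and dual endpoint $\tau$, we therefore have
\[
A=q^{-2\tau-d}(K^{-1}+R)\quad\text{and}\quad A^*=q^{-2\rho-d}(K+L),
\]
where $d$ is the total length of the strings.

\bigbreak

Let $F=\sum E^*AE^*$, summed over the spectral projections $E^*$ of $A^*$. The next lemma is a first-order case of the multiplicativity of $q$-characters \cite{FR}.

\begin{lem}\label{flat}
In this situation, the eigenvalues of $F$ on the $q^{-2\rho-2i}$-eigenspace of $A^*$ are
\[
q^{2i-2\tau-2d}\Bigl(1+\frac{q^2\Sigma-(q^2+1)\Sigma'}{q^2-1}\Bigr).
\]
Here $\Sigma$ is the sum of all terms of all strings, and $\Sigma'$ runs over the sums obtained by choosing initial segments of the strings with $i$ terms in total.
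\end{lem}

\begin{proof}
We may take $A=K^{-1}+R$ and $A^*=K+L$. If $Ku=\kappa u$, then $A^*$ has a unique eigenvector $u+Lu/(\kappa-q^2\kappa)+\cdots$ with leading term $u$. Applying $A$, and subtracting the eigenvector with leading term $Ru$, shows that $F$ acts on leading terms as
\[
K^{-1}\bigl(1+\Delta/(q^2-1)\bigr),\quad\text{where }\Delta=q^2LR-RL.
\]
On $v_i\in U(d,a)$, the eigenvalue of $\Delta$ is $a(q^2[i+1][d-i]-[i][d-i+1])=q^2\Sigma-(q^2+1)\Sigma'$. On a tensor product, $\Delta$ acts as
\[
\Delta\otimes1+1\otimes\Delta+R\otimes(q^2LK^{-1}-K^{-1}L).
\]
This operator is block triangular, so the eigenvalues add.
\end{proof}

\section{The modules $W_\lambda^n$}\label{modules}

The unipotent part of the permutation module on the nondegenerate alternating forms in dimension $r$ is $\bigoplus\chi^\nu$, summed over the even partitions of $r$ \cite{BKS}. It follows that
\[
\cL^0(\FF_q^N)^u\cong\bigoplus_{\nu\text{ even}}\chi^\nu\times\chi^{(N-|\nu|)},
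\]
where the summand indexed by $\nu$ is supported in rank $|\nu|$.

\begin{definition}
For $\lambda\vdash N$, let $W_\lambda=\mathrm{Hom}_G(\chi^\lambda,\cL^0(\FF_q^N))$. If $n+1\equiv N\pmod2$, let $W^n_\lambda$ be the $\cA$-module obtained from $W_\lambda$ by multiplying $A$ and $A^*$ by $q^{N-n-1}$.
\end{definition}

By the Pieri rule, $W_\lambda$ has a basis indexed by the even $\nu$ with $\nu^-\subseteq\nu\subseteq\nu^+$. For even $k$ we have
\begin{equation}\label{altunip}
\cL^k(\FF_q^N)^u\cong\bigoplus_{\lambda\vdash N}\chi^\lambda\otimes W_\lambda^{N+k-1}.
\end{equation}
The Fourier transform shows that exchanging $A$ and $A^*$ does not change the isomorphism type of $W_\lambda^n$.

\begin{lem}\label{flatalt}
The basis vector of $W_\lambda$ indexed by $\nu$ is an eigenvector of $F$ with eigenvalue $q^{|\nu|-2N}\beta(\nu)$, where
\[
\beta(\nu)=1+(q^2-1)c(\lambda)-(q-1)(q+q^{-1})c(\nu).
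\]
\end{lem}

\begin{proof}
Let $x$ have rank $r=|\nu|$, and let $Y\subseteq V^*$ be the annihilator of its radical. If $x+u\wedge v$ is a neighbour of rank $r$, then the plane spanned by $u$ and $v$ either lies in $Y$ or meets it in a line. Let $F_1$ and $F_2$ be the sums over these two kinds of neighbours. By \eqref{adjacency},
\[
q^{2N}F=q(q^2-1)(F_1+F_2)+q^{N+1}+q^N-q.
\]

The orbit of $x$ under the pointwise stabilizer of $H=\ker u$ consists of the forms of rank $r$ in $x+u\wedge Y$. There are $q^{r-2}(q-1)$ of these if $u\in Y$, and $q^r$ otherwise. A neighbour of the first kind arises from $q+1$ hyperplanes, and one of the second kind from $q$. Applying Lemma~\ref{hyperplanes} to $\GL(V/\rad x)$ and to $G$, we find that on our vector
\[
q^{r-2}(q-1)c(\nu)=\frac{q^r-1}{q-1}+(q+1)F_1\quad\text{and}\quad q^r\bigl(c(\lambda)-c(\nu)\bigr)=\frac{q^N-q^r}{q-1}+qF_2.
\]
Substituting gives the result.
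\end{proof}

\begin{prop}\label{structure}
Let $\lambda$ be admissible. Then $W_\lambda^n$ is irreducible, and
\[
W_\lambda^n\cong\bigotimes_i U(d_i,a_i),\qquad a_i=(q^2-1)^2q^{\lfloor\lambda_i/2\rfloor+\lceil\lambda_{i+1}/2\rceil-2\lceil\lambda_1/2\rceil-i-1},
\]
with $A=q^{\lceil\lambda_1/2\rceil-n-1}(K^{-1}+R)$ and $A^*=q^{\lceil\lambda_1/2\rceil-n-1}(K+L)$. Its endpoint and dual endpoint both equal $(n+1-|\lambda|+|\nu^-|)/2$.
\end{prop}

\begin{proof}
It suffices to treat $W_\lambda$, which is semisimple. Let $W$ be an irreducible submodule, with parameters $\rho$, $\tau$ and $d$. The eigenvalues in Lemma~\ref{flat} for $i=0$ and $i=d$ are those attached by Lemma~\ref{flatalt} to some $\nu\vdash2\rho$ and $\nu'\vdash2\rho+2d$. Eliminating $\Sigma$ gives
\[
\frac{\beta(\nu)+q^2\beta(\nu')}{1+q^2}=q^e,\quad\text{where } e=2(N-\rho-\tau-d).
\]
Put $e_0=\nu_0^-=2\lceil\lambda_1/2\rceil$. Using \eqref{content} and the identity $(q+1)q^{\lambda_i+1-i}=q^{\nu_i^++2-i}+q^{\nu_{i-1}^-+1-i}$, we may rewrite this equation as
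\[
\frac{q^e-q^{e_0}}{q^2-1}=\sum_{i\geq 1}\Bigl(\sum_{\nu_i'<h\le\nu_i^+}q^{h-i}-\sum_{\nu_i^-\le h<\nu_i}q^{h-i}\Bigr),
\]
where $h$ runs over even integers.

Different pairs $(h,i)$ in these ranges give different exponents. The positive terms have exponent at most $e_0-1$, and the negative terms at most $e_0-3$. The right side therefore lies strictly between $-q^{e_0-2}$ and $q^{e_0}$, which forces $e=e_0$. The two inner ranges must then coincide for each $i$. The first contains $\nu_i^+$ unless it is empty, and the second never does, so both are empty. Thus $\nu=\nu^-$ and $\nu'=\nu^+$.

\bigbreak

Every irreducible submodule now contains the one-dimensional part of $W_\lambda$ in rank $|\nu^-|$, so $W=W_\lambda$. As $|\nu^-|+|\nu^+|+e_0=2N$, we also get $\tau=\rho$. Comparing the two lemmas again, the sums $\Sigma'$ with $j$ terms are the numbers
\[
(q^2-1)(q-1)q^{-1-e_0}\bigl(c(\nu)-c(\nu^-)\bigr)\quad\text{with } |\nu|=2\rho+2j.
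\]
Taking $j=1$ and $j=d-1$, we see that the first terms of the nonempty strings are $(q^2-1)^2q^{\nu_i^--i-e_0}$ and their last terms are $(q^2-1)^2q^{\nu_i^+-2-i-e_0}$, for the $i$ with $d_i>0$. The intervals $[\nu_i^--i,\nu_i^+-2-i]$ are disjoint, so there is only one way to match first terms with last terms. This gives the stated factors. Their order is immaterial, as the product is irreducible \cite{CP}.
\end{proof}

The proof recovers the strings from the module, so we also obtain the following.

\begin{cor}\label{iso}
Let $I(\lambda)=\{h-i\mid i\geq 1,\ h\text{ even},\ \lambda_{i+1}\le h\le\lambda_i-2\}$. For admissible $\lambda$ and $\mu$, we have $W^n_\lambda\cong W^n_\mu$ if and only if $\lceil\lambda_1/2\rceil=\lceil\mu_1/2\rceil$ and $I(\lambda)=I(\mu)$.
\end{cor}

For the rest of this section, the forms are either alternating, or symmetric with $q$ odd. If $x$ is nondegenerate on a subspace $W\subseteq V$, let $x/W$ be the form on $V/W\cong W^\perp$. Given a function $\phi$ supported on the nondegenerate forms on $W$, and a function $f$ on the forms on $V/W$, define
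\[
(\phi*f)(x)=\phi(x|_W)\,f(x/W),
\]
with value $0$ if $x|_W$ is degenerate. This product is associative, and it is equivariant for the stabilizer of $W$.

\begin{lem}\label{fourier}
Write $y=(y_{ij})$ in blocks corresponding to $W$ and $V/W$. Then $\widehat{\phi*f}(y)=0$ unless the columns of $y_{21}$ lie in the column space of $y_{22}$. In that case, clearing $y_{21}$ and $y_{12}$ makes $y$ congruent to some $y'\oplus y_{22}$, and
\[
\widehat{\phi*f}(y)=\widehat{\gamma\phi}(y')\,\hat f(y_{22}),\quad\text{where }\gamma(a)=\sum_b\theta(a\cdot by_{22}b^t).
\]
\end{lem}

\begin{proof}
The forms with $x|_W=a$ and $x/W=x'$ are $(1\ b)^ta(1\ b)+(0\oplus x')$, where $b$ is an arbitrary matrix. Hence
\[
\widehat{\phi*f}(y)=\hat f(y_{22})\sum_a\phi(a)\sum_b\theta\bigl(a\cdot(1\ b)y(1\ b)^t\bigr).
\]
Adding to $b$ a matrix $b'$ with $b'y_{22}=0$ changes the argument of $\theta$ by a fixed nonzero multiple of $\mathrm{tr}(ab'y_{21})$. As $a$ is invertible, the inner sum vanishes unless $b'y_{21}=0$ for all such $b'$. In that case a translation of $b$ gives the formula.
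\end{proof}

Let $\cP_k$ be the largest primitive submodule of the functions on forms in dimension $k$. A degenerate form is fixed by some $Q_e$, so the elements of $\cP_k$ and their Fourier transforms are supported in rank $k$. In the alternating case, $\cP_k=0$ for odd $k$.

\begin{prop}\label{reduction}
The product $*$ induces isomorphisms of bimodules
\[
\bigoplus_k\cP_k\times\cS^k(\FF_q^{m-k})^u\cong\cS^0(\FF_q^m)\quad(q\text{ odd})\qquad\text{and}\qquad\bigoplus_k\cP_k\times\cL^k(\FF_q^{m-k})^u\cong\cL^0(\FF_q^m).
\]
\end{prop}

\begin{proof}
Let $\phi\in\cP_k$. The map $f\mapsto\phi*f$ raises ranks by $k$. The function $\gamma$ of Lemma~\ref{fourier} is $\GL(W)$-invariant, so $\gamma\phi\in\cP_k$, and the map also raises by $k$ the ranks in the support of the Fourier transform. It therefore commutes with $\cA$. The product $*$ is injective on the tensor product, and the modules $P\times\chi^\mu$ are irreducible and distinct, so the induced map is injective.

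\bigbreak

A submodule isomorphic to $P\times\chi^\mu$ is generated by a function $f$ with two properties: it is fixed by the elements of $B$ that act trivially on $W=V_k$, and it generates a primitive $\GL(W)$-module. For surjectivity it suffices to show that $f(x)=0$ whenever $x|_W$ is degenerate. This is clear if $W$ meets $\rad x$ nontrivially.

Otherwise, let $j>k$ be least such that $W\cap V_j^\perp=0$. Choose $0\ne e\in W\cap V_{j-1}^\perp$, and let $\xi=x(e,\cdot)$. Given $\alpha\in W^*$ with $\alpha(e)\ne-1$, there is $v\in V_j$ with $x(\cdot,v)|_W=\alpha$. Extend $\alpha$ to $V$ as $x(\cdot,v)+\frac12x(v,v)\xi$, omitting the second term in the alternating case. Then
\[
x\circ(1+e\otimes\alpha)=x\circ(1+v\otimes\xi),
\]
and $1+v\otimes\xi$ is an element of $B$ acting trivially on $W$. Thus $f(x)$ is the value at $x$ of the average of $f$ over $Q_e\subseteq\GL(W)$, which is $0$.
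\end{proof}

\section{The irreducible Terwilliger modules in odd characteristic}\label{odd}

In this section $q$ is odd. Let $\sigma$ be the quadratic character of $\FF_q^\times$. Let $\eta_k$ and $\delta_k$ be the functions on forms in dimensions one and two, respectively, that equal $\sigma(\det x)^k$ on nondegenerate forms and $0$ elsewhere. We first map the unipotent functions on alternating forms to functions on symmetric forms. This rests on a coincidence of counts.

\begin{lem}\label{planes}
Let $x$ be a symmetric or alternating form of rank $r$ on $V$.
\begin{enumerate}
\item If $r=m$ is even, then each line lies in $q^{m-2}$ nondegenerate planes.
\item The number of nondegenerate planes is $q^{2m-2}(1-q^{-2\lfloor r/2\rfloor})/(q^2-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
For an isotropic line $l$, we count the planes through $l$ that are not in $l^\perp$. For any other line, we count the nonisotropic lines in the odd-dimensional space $l^\perp$. Both counts are $q^{m-2}$.

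For (2) we may factor out the radical, and (1) settles the case of even rank. For odd $r\ge3$, Witt's theorem gives
\[
\sum_\pm\frac{|O_r|}{|O_2^\pm||O_{r-2}|}=\sum_\pm\frac{q^{r-2}(q^{r-1}-1)}{2(q\mp1)}=\frac{q^{r-1}(q^{r-1}-1)}{q^2-1}.\qedhere
\]
\end{proof}

For either kind of form and $0\le 2j\le m$, let $u_j$ be the indicator function of the forms that are nondegenerate on each of $V_2,V_4,\dots,V_{2j}$. The \emph{inflation} of a function $f$ on the forms on a subspace $H$ is $x\mapsto f(x|_H)$.

\begin{prop}\label{Phi}
For even $k$, there is a bimodule homomorphism $\Phi:\cL^k(V)^u\to\cS^{k-1}(V)$ with $\Phi(u_j)=u_j$ for all $j$. Its image is generated by the $u_j$ as a $G$-module.
\end{prop}

\begin{proof}
We may assume that $k=0$. For both kinds of form we claim that
\begin{equation}\label{relations}
T_iu_j=qu_j\quad(i\text{ odd or }i>2j),\qquad T_{i-1}T_iu_j=T_{i+1}T_iu_j\quad(i\text{ even},\ i<2j).
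\end{equation}
These are the relations of the Hecke module on matchings (compare \cite{RV}). The first is clear. As $u_j=\delta_0*\cdots*\delta_0*1$, the second reduces to $m=4$ and $i=j=2$. At a nondegenerate form, $(1+T_1)T_2u_2$ counts the nondegenerate planes other than $V_2$ inside $V_3$, and $(1+T_3)T_2u_2$ counts those containing $V_1$. The counts agree by Lemma~\ref{planes}(1), applied to $V_3^\perp$ and $V_1$.

\bigbreak

Let $N_j$ be the $\cH_m$-module presented by a generator $u_j$ and the relations \eqref{relations}. Suppose first that $m=2j$. Then
\[
T_{m-1}\cdots T_iu_j=\begin{cases}q\,T_{m-1}\cdots T_{i+1}u_j&\text{if }i<m\text{ is odd},\\ T_{i-1}T_i\,T_{m-1}\cdots T_{i+2}u_j&\text{if }i<m\text{ is even}.\end{cases}
\]
By descending induction on $i$, there are $t_i\in\cH_{m-1}$ with
\begin{equation}\label{straighten}
T_{m-1}\cdots T_iu_j=t_iu_j .
\end{equation}
Hence $N_j=\cH_{m-1}u_j$ has dimension at most $(m-1)\dim\cH_{m-2}u_j$, and so at most $(2j-1)!!$. For general $m$ we get $\dim N_j\le\binom m{2j}(2j-1)!!$. These bounds add up to $\dim\cL^0(V)^B$, as we see from the characteristic $\mathsf{HS}$.

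The $u_j$ generate $\cL^0(V)^B$. Indeed, by Lemma~\ref{shift} and the invertibility of the $T_i$, the $B$-fixed functions vanishing at $0$ are generated by those supported where $x|_{V_2}$ is nondegenerate. These have the form $\delta_0*f$, and we may induct on $m$. It follows that $\cL^0(V)^B\cong\bigoplus_jN_j$, so $\Phi$ exists as a map of $G$-modules.

\bigbreak

Applying Lemma~\ref{planes}(2) to $x/V_{2j}$ gives, for both kinds of form,
\[
A^*u_j=q^{-2j}\Bigl(u_j-(q^2-1)q^{2-2(m-2j)}\sum u_{j+1}\Bigr),
\]
where the sum is over all choices of $V_{2j+2}\supset V_{2j}$. Thus $\Phi$ commutes with $A^*$.

Let $C$ be the operator that multiplies $\hat f(y)$ by $q^{-\rk y}$. We have $C=q^{-m}(1+(q-1)\sum_HP_H)$, where $P_H$ averages over the forms with a given restriction to $H$. As $C$ commutes with inflation, we may compute $Cu_j$ with $m=2j>0$. The operator $P_{V_{m-1}}$ commutes with $\cH_{m-1}$. It sends $u_j$ to $(1-q^{-1})u_{j-1}$, because a binary form with prescribed first diagonal entry is nondegenerate with probability $1-q^{-1}$. By Lemma~\ref{hyperplanes} and \eqref{straighten}, the same formula gives $Cu_j$ for both kinds of form, so $\Phi$ commutes with $C$.

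On $\cL^0(V)$ we have $C=A$, and the eigenvalues are even powers of $q$. The Fourier transforms of the functions in the image of $\Phi$ are therefore supported in even ranks. On such functions $C=A$ holds in $\cS^{-1}(V)$ as well.
\end{proof}

We next construct the maps that add and remove vertical strips. Let
\[
\omega_a^k=\eta_k*\eta_{k+1}*\cdots*\eta_{k+a-1},
\]
a $B$-fixed function on the symmetric forms in dimension $a$.

\begin{lem}\label{omega}
We have the following.
\begin{enumerate}
\item The function $\omega_a^k$ generates a copy of $\St_a$.
\item If $\dim W=a$, then $f\mapsto\omega_a^{k+1}*f$ is an $\cA$-homomorphism $\cS^{k+a}(V/W)\to\cS^k(V)$.
\item If $m\ge1$ and $m+k$ is odd, then $\omega_m^k$ is not an eigenvector of $A$ in $\cS^k(V)$.
\end{enumerate}
\end{lem}

\begin{proof}
A nondegenerate binary form takes nonzero square and nonsquare values equally often, so $(1+T_1)(\eta_1*\eta_0)=0$. The same holds for $\eta_0*\eta_1=\sigma(\det)\,\eta_1*\eta_0$. By associativity every $T_i$ acts on $\omega_a^k$ as $-1$, proving (1).

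Now take $\phi=\eta_j$ in Lemma~\ref{fourier}, and let $s=\rk y_{22}$. The Gauss sum $\gamma$ is a nonzero multiple of $\sigma^s$ on $\FF_q^\times$. Hence $\widehat{\gamma\phi}(y')$ is nonzero for all $y'\ne0$, and it is nonzero at $y'=0$ exactly when $j+s$ is even.

For $j=k+1$, it follows that $y$ contributes only if $\rk y=s+1$, or if $\rk y=s$ and $s+k$ is odd. In both cases $\lceil(\rk y+k)/2\rceil=\lceil(s+k+1)/2\rceil$. The map $f\mapsto\eta_{k+1}*f$ thus commutes with $A$. It raises ranks by one, so it commutes with $A^*$, and iterating gives (2).

If $m+k$ is odd, the same computation shows that the Fourier transform of $\omega_m^k$ is nonzero at both $\mathrm{diag}(1,1,\dots,1)$ and $\mathrm{diag}(0,1,\dots,1)$. The multipliers defining $A$ at these two points differ.
\end{proof}

Let $b\ge0$ with $k-b$ odd, and write $V=V'/W$ with $\dim W=b$. By Lemma~\ref{omega}, the adjoint of $f\mapsto\omega_b^0*f$ is an $\cA$-homomorphism $\partial_b:\cS^{k-b}(V')\to\cS^k(V)$. Define
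\[
\cJ_0^k(V)=\sum_{b}\partial_b\,\Phi\bigl(\cL^{k-b+1}(V')^u\bigr),
\]
and let $\cJ^k(V)\subseteq\cS^k(V)$ be the Fourier transform of $\cJ_0^k(V^*)$.

\bigbreak

For a line $l$, we identify the forms on $V/l$ with the forms on $V$ whose radical contains $l$. Let $\iota_l$ denote the resulting extension of functions by zero.

\begin{lem}\label{J}
We have the following.
\begin{enumerate}
\item The bimodule $\cJ^k(V)$ is a quotient of $\bigoplus\chi^\mu\otimes W_\lambda^{m+k}$, summed over the vertical strips $\lambda/\mu$ with $|\mu|=m$ and $|\lambda|\equiv m+k+1\pmod 2$.
\item For every line $l$, we have $\iota_l\cJ^k(V/l)\subseteq\cJ^k(V)$.
\item If $m+k$ is odd and $f\in\cJ^k(V)$, then some element of $\cJ^{k+1}(V)$ agrees with $\sigma(\det)f$ on the nondegenerate forms.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{omega}(1), the map $\partial_b$ factors through the multiplicity space of $\St_b$ in the Harish-Chandra restriction to $\GL(W)\times\GL(V)$. By the Pieri rule, this functor takes $\chi^\lambda$ to the sum of the $\chi^\mu$ for which $\lambda/\mu$ is a vertical strip of size $b$. Claim (1) now follows from \eqref{altunip}, as the Fourier transform changes neither $\chi^\mu$ nor $W_\lambda^{m+k}$.

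Inflation takes $u_j$ to $u_j$, so it preserves the image of $\Phi$. Inflation from a hyperplane containing $W$ commutes with $\partial_b$ up to the factor $q^b$. Hence inflation preserves $\cJ_0^k$, and (2) is the Fourier transform of this statement.

For (3), let $g\in\cJ_0^k(V^*)$. Inflate $g$ to $\FF_q\oplus V^*$, and apply the adjoint of multiplication by $\eta_{k+1}$. As $\omega_b^0*\eta_{k+1}=\omega_{b+1}^0$, the resulting function
\[
x\mapsto\sum_{a\ne0}\sum_{v}\sigma(a)^{k+1}g(x+avv^t)
\]
lies in $\cJ_0^{k+1}(V^*)$. Its Fourier transform is $\hat g(y)\sum_{a,v}\sigma(a)^{k+1}\theta(-av^tyv)$. For nondegenerate $y$, the sum over $v$ is a fixed nonzero multiple of $\sigma(a)^m\sigma(\det y)$. As $m+k+1$ is even, the claim follows.
\end{proof}

Let $M_m$ be the unipotent part of the space of functions supported on the nondegenerate symmetric forms in dimension $m$, and let $M_m=0$ for $m<0$.

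\begin{lem}\label{generators}
For all $m\geq 0$ and all $k$, we have $M_m=\langle\eta_{k+1}*M_{m-1},\ \delta_k*M_{m-2},\ \omega_m^k\rangle$.
\end{lem}

\begin{proof}
Let $\epsilon=\sigma(-1)$. A nondegenerate binary form has $q-\epsilon\sigma(\det)$ nonisotropic lines, so
\[
(1+T_1)(\eta_0*\eta_0)=q\delta_0-\epsilon\delta_1,\qquad (1+T_1)(\eta_1*\eta_1)=q\delta_1-\epsilon\delta_0,
\]
and $\delta_0-\eta_0*\eta_0=\epsilon(\delta_1-\eta_1*\eta_1)$. Therefore
\begin{equation}\label{deg2}
\delta_0\in\langle\eta_0*\eta_0,\ \eta_1*\eta_1\rangle\quad\text{and}\quad\eta_0*\eta_0\in\langle\eta_1*\eta_1,\ \delta_0\rangle .
\end{equation}
On nondegenerate ternary forms, the sum of $\delta_0*\eta_0$ over all planes $V_2$ is $q^2$. Its sum over the planes containing $V_1$ is $q-\epsilon\,\eta_0*\delta_1$. Therefore
\begin{equation}\label{deg3}
\eta_0*\delta_1\in\langle\delta_0*\eta_0\rangle .
\end{equation}

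We induct on $m$, the case $m=0$ being trivial. Multiplication by $\sigma(\det)$ changes the parity of $k$, so we may assume that $k=0$. By Lemma~\ref{shift}, the module $M_m$ is generated by $B$-fixed functions of two kinds. Those supported where $V_1$ is nonisotropic lie in $\eta_0*M_{m-1}+\eta_1*M_{m-1}$. Those supported where $V_1$ is isotropic and $V_2$ is nondegenerate lie in $(\delta_0-\eta_0*\eta_0)*M_{m-2}$. By \eqref{deg2},
\[
M_m=\langle\eta_0*M_{m-1},\ \eta_1*M_{m-1}\rangle .
\]
In the first term, substitute $M_{m-1}=\langle\eta_0*M_{m-2},\ \delta_1*M_{m-3},\ \omega_{m-1}^1\rangle$, and apply \eqref{deg2} and \eqref{deg3}.
\end{proof}

Let $\cK^k(V)=\langle\eta_{k+1}*\cS^{k+1}(V/V_1)^u\rangle$, with $\cK^k(0)=0$. By Lemma~\ref{omega}, this is a sub-bimodule of $\cS^k(V)^u$.

\begin{prop}\label{spanning}
We have $\cS^k(V)^u=\cJ^k(V)+\cK^k(V)$.
\end{prop}

\begin{proof}
We first check that $\iota_l\cK^k(V/l)\subseteq\cK^k(V)$. Fix a plane $S$ and a unipotent function $f$ on the forms on $V/S$. For each line $l\subset S$, let $f_l=\iota_l(\eta_{k+1}*f)$. The element $\eta_{k+1}*\iota_{S/l'}f$ of $\cK^k(V)$, formed with respect to a line $l'\subset S$, equals $\sum_{l\ne l'}f_l$. These $q+1$ equations can be solved for the $f_l$, as required.

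\bigbreak

We induct on $m$. Let $Z$ be the orthogonal complement of $\cJ^k(V)+\cK^k(V)$ in $\cS^k(V)^u$; it is a bimodule. The unipotent functions supported on degenerate forms are spanned by the spaces $\iota_l\cS^k(V/l)^u$. By induction, the previous paragraph and Lemma~\ref{J}(2), they are orthogonal to $Z$. Hence $Z\subseteq M_m$.

Let $h\in M_{m-2}$, regarded as a function supported on the forms with radical $V_2$. A nondegenerate form $x$ differs from a form with radical $V_2$ by a form of rank at most two only if $x|_{V_2}$ is nondegenerate, and then the decomposition is $x=x|_{V_2}\perp x/V_2$. By Lemma~\ref{convolution}, the restriction of $Ah$ to the nondegenerate forms is a nonzero multiple of $\delta_k*h$. As $Ah$ is orthogonal to $Z$, so is $\delta_k*M_{m-2}$.

The function $\omega_m^k$ is orthogonal to each $\eta_{k+1}*f$, since $\eta_k\perp\eta_{k+1}$. It is orthogonal to each $B$-fixed $\delta_k*h$, since the eigenvalues of $T_1$ differ. It spans the $B$-fixed vectors of $\langle\omega_m^k\rangle$, so this module is orthogonal to both $\cK^k(V)$ and $\langle\delta_k*M_{m-2}\rangle$. By Lemma~\ref{generators}, either $Z=0$ or $Z=\langle\omega_m^k\rangle$.

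\bigbreak

Suppose that $m+k$ is odd. If $m\ge1$ and $Z\ne0$, then $\omega_m^k$ is an eigenvector of $A$, contrary to Lemma~\ref{omega}(3). If $m=0$, the term $b=0$ shows that $\cJ^k(V)=\CC$. In both cases $Z=0$.

Suppose that $m+k$ is even. The case just proved applies to $k-1$, and $\omega_m^{k-1}$ is orthogonal to $\cK^{k-1}(V)$. Some element of $\cJ^{k-1}(V)$ is therefore not orthogonal to $\omega_m^{k-1}$. As $\omega_m^k=\sigma(\det)\omega_m^{k-1}$, Lemma~\ref{J}(3) gives an element of $\cJ^k(V)$ that is not orthogonal to $\omega_m^k$. Again $Z=0$.
\end{proof}

A count of $B$-orbits now shows that there are no further relations.

\begin{prop}\label{unipotent}
As a bimodule,
\[
\cS^k(V)^u\cong\bigoplus(\St_{m-|\mu|}\times\chi^\mu)\otimes W_\lambda^{m+k},
\]
summed over the vertical strips $\lambda/\mu$ with $|\mu|\le m$ and $|\lambda|\equiv m+k+1\pmod2$.
\end{prop}

\begin{proof}
Iterating Proposition~\ref{spanning} gives $\cS^k(V)^u=\sum_a\langle\omega_a^{k+1}*\cJ^{k+a}(V/V_a)\rangle$. By Lemmas~\ref{omega} and~\ref{J}(1), the right side of the proposition maps onto the left. By Lemma~\ref{symfun}, its characteristic is the degree $m$ part of $\mathsf{HE}^2\mathsf S$. Its space of $B$-fixed vectors thus has dimension $o_m$, where $\sum_m o_mz^m/m!=\exp(3z+z^2/2)$. In other words,
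\[
o_0=1\quad\text{and}\quad o_m=3o_{m-1}+(m-1)o_{m-2}.
\]

It remains to show that $B$ has at least $o_m$ orbits on symmetric forms. The line $V_1$ may lie in the radical, or be nonisotropic of either square class. In each of these three cases the induced form on $V/V_1$ is arbitrary. Otherwise $V_1$ is isotropic and $V_1^\perp$ is a hyperplane. There are then $m-1$ possibilities for the least $j$ with $V_j\not\subseteq V_1^\perp$, and the induced form on $V_1^\perp/V_1$ is arbitrary. In all cases the orbit of the induced form, relative to the induced flag, is an invariant. The bound follows by induction.
\end{proof}

Let $\varphi_j=(q-1)(q^2-1)\cdots(q^j-1)$, and let $\binom nj_q=\varphi_n/(\varphi_j\varphi_{n-j})$. Define numbers $g_j$ by
\[
\sum_{j\ge0}g_j\frac{z^j}{\varphi_j}=\frac1{1-z}\,\prod_{i\ge1}\frac1{1+zq^{-i}}\prod_{1\le i<j}(1-z^2q^{-i-j}),
\]
so that $g_0=1$, $g_1=q-2$ and $g_2=q^3-2q^2+1$. Our main result is the following.

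\begin{thm}\label{main}
Let $q$ be odd. The standard module of $\Qua(n,q)$ is isomorphic to $\bigoplus_\lambda(W_\lambda^n)^{\oplus m_\lambda}$, where $\lambda$ runs over the admissible partitions with $|\lambda|\equiv n+1\pmod2$, and
\[
m_\lambda=\sum_{\substack{\lambda/\mu\text{ a vertical strip}\\ |\mu|\le n}}\binom{n}{|\mu|}_qf^\mu\,g_{n-|\mu|}.
\]
We have $m_\lambda>0$ if and only if $|\lambda|-\ell(\lambda)\le n$.
\end{thm}

\begin{proof}
Propositions~\ref{reduction} and~\ref{unipotent} give this decomposition, with $g_j$ replaced by the dimension of $\bigoplus_{k+a=j}\cP_k\times\St_a$. This dimension is positive, which proves the last claim.

To evaluate it, give a $\GL_j(\FF_q)$-module $M$ the weight $z^j\dim M/\varphi_j$. The weight is multiplicative for $\times$. On unipotent modules it is the specialization $s_\lambda\mapsto s_{\lambda'}(zq^{-1},zq^{-2},\dots)$, since by Euler's identity the two agree on each $h_j$. The weight of $\mathsf{HES}$ is therefore
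\[
\prod_{i\ge1}\frac{1+zq^{-i}}{1-zq^{-i}}\prod_{1\le i<j}\frac{1}{1-z^2q^{-i-j}} .
\]
The standard modules have total weight $\sum_nq^{n(n+1)/2}z^n/\varphi_n=\prod_{i\ge0}(1-zq^{-i})^{-1}$. By Lemma~\ref{symfun}, the series we want is the second of these divided by the first.
\end{proof}

Together with Proposition~\ref{structure} and Corollary~\ref{iso}, this determines the algebra itself.

\begin{cor}
Let $q$ be odd. The Terwilliger algebra of $\Qua(n,q)$ has one simple summand, of degree $w_\lambda$, for each pair $(\lceil\lambda_1/2\rceil,I(\lambda))$ arising from an admissible $\lambda$ with $|\lambda|\equiv n+1\pmod2$ and $|\lambda|-\ell(\lambda)\le n$. The dimensions of $W_\lambda^n$ on successive spheres, starting at its endpoint, are the coefficients of $\prod_i(1+t+\cdots+t^{d_i})$.
\end{cor}

\begin{example}
Let $n=3$. For $j=1,2,3$, the module $W^3_{(2^j)}$ is two-dimensional with endpoint one. By Lemma~\ref{flat} and \eqref{adjacency}, it contributes the eigenvalue $q^{3-j}-q^2-1$ to the graph induced on the neighbours of $0$. We have $m_{(2,2)}=q^4-q^3-q$ and $m_{(2,2,2)}=q^3$.
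\end{example}

\section{The irreducible Terwilliger modules in characteristic two}\label{two}

Define numbers $g_j'$ by
\[
\sum_{j\ge0}g_j'\frac{z^j}{\varphi_j}=\prod_{i\ge1}\frac1{1-z^2q^{-2i}}\prod_{1\le i<j}(1-z^2q^{-i-j}).
\]
This series is the quotient of $\sum_Nq^{N(N-1)/2}z^N/\varphi_N=\prod_{i\ge1}(1-zq^{-i})^{-1}$ by the weight of $\mathsf{HS}$. By Proposition~\ref{reduction} and \eqref{altunip}, we have $g_j'=\dim\cP_j$ in the alternating case, and for every $q$,
\begin{equation}\label{altfull}
\cL^0(\FF_q^{n+1})\cong\bigoplus_\lambda(W_\lambda^n)^{\oplus m_\lambda'},\qquad m_\lambda'=\binom{n+1}{|\lambda|}_qf^\lambda\,g'_{n+1-|\lambda|}.
\end{equation}
Here $\lambda$ runs over the admissible partitions with $|\lambda|\le n+1$ and $|\lambda|\equiv n+1\pmod2$.

\bigbreak

In characteristic two there is a classical correspondence between symmetric and alternating matrices (see \cite[\S9.5]{BCN}). We include the short proof.

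\begin{lem}\label{isometry}
Let $q$ be even. There is a bijection $y\mapsto\tilde y$ from the symmetric matrices of size $n$ to the alternating matrices of size $n+1$ such that $\tilde0=0$ and $\rk(\tilde y_1-\tilde y_2)=2\lceil\rk(y_1-y_2)/2\rceil$.
\end{lem}

\begin{proof}
Let $v$ be the vector of square roots of the diagonal entries of $y$, and put
\[
\tilde y=\begin{pmatrix}0&v^t\\ v&y+vv^t\end{pmatrix}.
\]
Row and column operations take $\tilde y_1-\tilde y_2$ to the matrix $y_1-y_2$ bordered by $v_1-v_2$. As $w^t(y_1-y_2)w=(w^t(v_1-v_2))^2$ for all $w$, the border lies in the column space of $y_1-y_2$. The rank therefore increases by at most one, and it is even.
\end{proof}

\begin{thm}\label{even}
Let $q$ be even. The standard modules of $\Qua(n,q)$ and $\Alt(n+1,q)$ are isomorphic as $\cA$-modules. In particular, the standard module of $\Qua(n,q)$ is given by \eqref{altfull}.
\end{thm}

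\begin{proof}
For each graph, use the basis of additive characters. In this basis $A$ is diagonal, with entry $q^{-2\lceil\rk y/2\rceil}$ at $y$. The $(y_1,y_2)$-entry of $A^*$ is the eigenvalue of $q^{-n(n+1)/2}\sum_iq^{-2i}A_i$ on the character $y_1-y_2$, where the $A_i$ are the distance matrices.

The two graphs have the same intersection numbers, so by \eqref{adjacency} this operator is the same polynomial in $A$ for both. The entry is thus the same function of $\lceil\rk(y_1-y_2)/2\rceil$, and the bijection of Lemma~\ref{isometry} is an isomorphism.
\end{proof}

\begin{cor}
Let $n\ge3$. The Terwilliger algebra of $\Alt(n+1,q)$ is a quotient of that of $\Qua(n,q)$, and the two are isomorphic if and only if $q$ is even.
\end{cor}

\begin{proof}
By Theorem~\ref{even}, we may assume that $q$ is odd. Every $\lambda$ in \eqref{altfull} satisfies $|\lambda|-\ell(\lambda)\le n$, which gives the first claim.

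Let $\mu=(n-1,2,2)$. By Theorem~\ref{main}, the module $W^n_\mu$ occurs for $\Qua(n,q)$. It has endpoint one, and $-3\in I(\mu)$. If $|\lambda|\le n+1$ and $W^n_\lambda$ has endpoint one, then $|\nu^-|\le2$. Such a $\lambda$ has at most two parts, so $-3\notin I(\lambda)$. By Corollary~\ref{iso}, the module $W_\mu^n$ does not occur for $\Alt(n+1,q)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKS} E. Bannai, N. Kawanaka, and S.-Y. Song. The character table of the Hecke algebra $\mathcal H(\GL_{2n}(\FF_q),\mathrm{Sp}_{2n}(\FF_q))$. \emph{J. Algebra}, 129:320--366, 1990.

\bibitem{BCN} A. E. Brouwer, A. M. Cohen, and A. Neumaier. \emph{Distance-regular graphs}. Springer, 1989.

\bibitem{CP} V. Chari and A. Pressley. Quantum affine algebras. \emph{Comm. Math. Phys.}, 142:261--283, 1991.

\bibitem{Eg} Y. Egawa. Association schemes of quadratic forms. \emph{J. Combin. Theory Ser. A}, 38:1--14, 1985.

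\bibitem{FR} E. Frenkel and N. Reshetikhin. The $q$-characters of representations of quantum affine algebras and deformations of $\mathcal W$-algebras. \emph{Contemp. Math.}, 248:163--205, 1999.

\bibitem{HI} S. Hobart and T. Ito. The structure of nonthin irreducible $T$-modules of endpoint 1: ladder bases and classical parameters. \emph{J. Algebraic Combin.}, 7:53--75, 1998.

\bibitem{IT1} T. Ito and P. Terwilliger. Two non-nilpotent linear transformations that satisfy the cubic $q$-Serre relations. \emph{J. Algebra Appl.}, 6:477--503, 2007.

\bibitem{IT2} T. Ito and P. Terwilliger. Distance-regular graphs and the $q$-tetrahedron algebra. \emph{European J. Combin.}, 30:682--697, 2009.

\bibitem{LIW} X. Liang, T. Ito, and Y. Watanabe. The Terwilliger algebra of the Grassmann scheme $J_q(N,D)$ revisited from the viewpoint of the quantum affine algebra $U_q(\widehat{\mathfrak{sl}}_2)$. \emph{Linear Algebra Appl.}, 596:117--144, 2020.

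\bibitem{Mac} I. G. Macdonald. \emph{Symmetric functions and Hall polynomials}. Oxford University Press, second edition, 1995.

\bibitem{Mat} A. Mathas. \emph{Iwahori--Hecke algebras and Schur algebras of the symmetric group}. American Mathematical Society, 1999.

\bibitem{RV} E. M. Rains and M. J. Vazirani. Deformations of permutation representations of Coxeter groups. \emph{J. Algebraic Combin.}, 37:455--502, 2013.

\bibitem{Tan} K. Tanabe. The irreducible modules of the Terwilliger algebras of Doob schemes. \emph{J. Algebraic Combin.}, 6:173--195, 1997.

\bibitem{TaW} H. Tanaka and T. Wang. The Terwilliger algebra of the twisted Grassmann graph: the thin case. \emph{Electron. J. Combin.}, 27(4):P4.15, 2020.

\bibitem{Ter} P. Terwilliger. The subconstituent algebra of an association scheme, I--III. \emph{J. Algebraic Combin.}, 1:363--388, 1992; 2:73--103 and 177--210, 1993.

\bibitem{TeW} P. Terwilliger and J. Williford. An equitable partition for the distance-regular graph of the bilinear forms. arXiv:2512.12125, 2025.

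\bibitem{Zel} A. V. Zelevinsky. \emph{Representations of finite classical groups: a Hopf algebra approach}. Lecture Notes in Mathematics 869, Springer, 1981.

\end{thebibliography}

\end{document}
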